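\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\Rwz}{R_{\mathrm{wz}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Cgp}{C_{\mathrm{gp}}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Cri}{C_{\mathrm{ri}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}
\title{Coding With Side Information: Hardness of Approximation and the Role of Reconstruction Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
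\maketitle

\begin{abstract}
The Wyner--Ziv rate-distortion function and the Gel'fand--Pinsker capacity have single-letter formulas, but the known general methods for evaluating them take exponential time. We show that, unless $\mathrm{P}=\mathrm{NP}$, even a rough evaluation is impossible in polynomial time.

For a source with $N$ symbols we find the exact threshold. Deciding whether the Wyner--Ziv rate is at most $\alpha\log N$ or at least $\beta\log N$ is NP-hard if $2\beta<1+\alpha$, and takes polynomial time if $2\beta>1+\alpha$. The optimal algorithm simply computes the rate under Steinberg's common reconstruction requirement. For state-dependent channels with $k$ inputs we obtain almost the largest conceivable gap. It is NP-hard to distinguish a channel that carries $\log k-O(\log\log k)$ bits with causal state information from one that carries $O(1/\log k)$ bits with noncausal state information. Constant gaps remain NP-hard under Hamming distortion and for binary channel inputs. It follows that neither problem has approximately tight converse bounds with short proofs, unless $\mathrm{NP}=\mathrm{coNP}$.
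\end{abstract}

\section{Introduction}

The theory of coding with side information rests on three formulas. Shannon found the capacity of a channel whose state is known causally to the encoder \cite{Shannon}. Gel'fand and Pinsker solved the noncausal case \cite{GP}, and Wyner and Ziv found the rate-distortion function with side information at the decoder \cite{WZ}. These formulas are special cases of many later ones, including those for two-sided side information \cite{CoverChiang} and for side information that depends on actions \cite{Weissman,PW}. Each involves an auxiliary random variable and a function of that variable and the side information.

The auxiliary variable disappears when a reconstruction requirement is added. Steinberg asked that the source encoder know the decoder's reconstruction \cite{Steinberg}. Sumszyk and Steinberg asked that the channel decoder recover the channel input \cite{SS}. Kittichokechai, Oechtering, and Skoglund \cite{KOS} combined both requirements with actions, and suggested that such requirements may yield closed-form answers to problems that otherwise have none. The classical formulas are single-letter too, however, so it is not evident that removing the auxiliary variable gains anything essential.

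In this work we ask whether the formulas can be evaluated efficiently. Without side information they can, for example by the algorithms of Blahut and Arimoto \cite{Blahut,Arimoto}. The extensions to side information, whether iterative \cite{DYW} or based on geometric programming \cite{ChiangBoyd,Shirazi}, work with Shannon strategies, of which there are exponentially many. We prove that no polynomial-time method exists unless $\mathrm{P}=\mathrm{NP}$, even if very large errors are allowed.

For source coding the answer is sharp. The common reconstruction rate can be computed in polynomial time, and it places the Wyner--Ziv rate of an $N$-symbol source in an interval of length $\frac12\log N$. Finding an interval of length $(\frac12-\epsilon)\log N$ is NP-hard. Thus imposing common reconstruction is, in the worst case, the best that an efficient algorithm can do. For channel coding, it is NP-hard to tell a nearly perfect channel from a nearly useless one, although the capacity with reversible input is computable in polynomial time.

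Hardness is known for other single-letter quantities, such as the Holevo capacity \cite{BeigiShor} and the capacity region of a multiple-access channel \cite{Leditzky}. Bruno and Vaccaro recently proved it for the information bottleneck, the privacy funnel, and Wyner's common information, with additive errors that vanish as the alphabets grow \cite{BV1,BV2}. Closer to our source coding problem is exact function computation, whose rate is a graph entropy \cite{OR} and is therefore related to the hardness of fractional coloring \cite{FK,Zuckerman}. There the value to be reproduced may depend on the side information. In the Wyner--Ziv problem it may not, and this restriction is what produces the constant $\frac12$. We know of no earlier inapproximability result for the three classical formulas. Our contribution is the size of the gaps, and we claim no priority for the hardness of exact evaluation.

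The proofs start from published theorems on probabilistically checkable proofs, which we state where they are used. We also borrow randomness-efficient repetition \cite{AKS,Zuckerman}, direct-product decoding \cite{IJKW}, correlated sampling \cite{Holenstein}, and the long code test of \cite{KKMO}. The new steps are two converses that hold for every auxiliary random variable. One uses points and lines of a finite plane to turn a constraint satisfaction problem into a Wyner--Ziv source. The other bounds a Gel'fand--Pinsker capacity by the value of a game without communication.

Section~\ref{sec:source} treats source coding and Section~\ref{sec:channel} treats channel coding. Section~\ref{sec:discussion} discusses consequences, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\textit{Notation}: Alphabets are finite, logarithms are binary, and $[n]=\{1,\ldots,n\}$. We write $U-X-Y$ for a Markov chain. Distributions, channels, and distortion measures are given to an algorithm as complete tables of rational numbers. It is \emph{NP-hard to distinguish} two cases if a deterministic polynomial-time map sends satisfiable Boolean formulas to the first case and unsatisfiable ones to the second. If an event has probability $a$ under $P$ and at most $b$ under $Q$, then data processing gives
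\begin{equation}\label{eq:dp}
\mathrm{KL}(P\|Q)\geq a\log(1/b)-1 .
\end{equation}

\section{Source Coding With and Without Common Reconstruction}\label{sec:source}

We first locate the threshold for general distortion measures. We then extend it to action-dependent side information and give an example with Hamming distortion.

\subsection{Problem Formulation and Main Results}

A memoryless source $X$ and side information $Y$ have joint law $P_{XY}$. The distortion measure is $d:\cX\times\hat{\cX}\to[0,\infty)$, and $D\geq E[\min_{\hat x}d(X,\hat x)]$. When only the decoder sees $Y$, the least achievable rate is \cite{WZ}
\begin{equation}
\Rwz(D)=\min\{I(X;U|Y):\ U-X-Y,\ E[d(X,g(U,Y))]\leq D\},
\end{equation}
where the minimum is over $P_{U|X}$ and functions $g$. If the encoder must also know the reconstruction, the least rate is \cite{Steinberg}
\begin{equation}
\Rcr(D)=\min\{I(X;\hat X|Y):\ \hat X-X-Y,\ E[d(X,\hat X)]\leq D\}.
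\end{equation}

\begin{definition}
For fixed $0<\alpha<\beta<1$, the problem $\mathrm{Gap}(\alpha,\beta)$ is to distinguish $\Rwz(D)\leq\alpha\log|\cX|$ from $\Rwz(D)\geq\beta\log|\cX|$, given $(P_{XY},d,D)$ with $|\cX|\geq2$.
\end{definition}

\begin{theorem}\label{thm:threshold}
If $2\beta>1+\alpha$, then $\mathrm{Gap}(\alpha,\beta)$ is solved in polynomial time by computing $\Rcr(D)$. If $2\beta<1+\alpha$, then $\mathrm{Gap}(\alpha,\beta)$ is NP-hard.
\end{theorem}

The two parts follow from the next two statements.

\begin{lemma}\label{lem:sandwich}
The value $\Rcr(D)$ can be computed within $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. Moreover,
\begin{equation}\label{eq:sandwich}
2\Rcr(D)-\log|\cX|\leq\Rwz(D)\leq\Rcr(D).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The objective $H(X|Y)-H(X|\hat X,Y)$ is bounded and convex in $P_{\hat X|X}$, and it can be evaluated to any precision in polynomial time. The feasible set is a rational polytope. The ellipsoid method therefore applies to the truncated epigraph, within the affine hull of the polytope \cite[Ch.~4]{GLS}.

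The choice $U=\hat X$ gives the upper bound in \eqref{eq:sandwich}. For the lower bound, let $(U,g)$ attain $\Rwz(D)$. Generate $\hat X$ from $X$ alone, using the conditional law of $g(U,Y)$ given $X$. The distortion is unchanged. As in Gray's bound for conditional rate-distortion functions \cite{Gray},
\[
I(X;\hat X|Y)\leq I(X;\hat X)=I(X;g(U,Y))\leq I(X;Y)+I(X;U|Y).
\]
Adding $I(X;\hat X|Y)\leq H(X|Y)$ gives $2\Rcr(D)\leq H(X)+\Rwz(D)$.
\end{IEEEproof}

\begin{theorem}\label{thm:wz}
Fix $\epsilon\in(0,1)$. Consider sources with $X$ uniform on $N$ symbols, with $|\cY|,|\hat{\cX}|=O_\epsilon(N)$, and with $d$ taking values in $\{0,1\}$. It is NP-hard to distinguish the following cases, even when $N$ exceeds any prescribed constant:
\begin{enumerate}
\item $\Rwz(0)\leq\epsilon\log N$;
\item $\Rwz(D)\geq\frac12(1-D-\epsilon)\log N$ for every $D\in[0,1]$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
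We outline the construction here and give the full proof in Appendix~\ref{app:wz}. A source symbol is a sequence of constraints from a hard constraint satisfaction problem. The decoder is shown a few of their variables and must report the signs with which they occur. If one assignment satisfies almost all constraints, a short message specifies all the signs. Otherwise each fixed rule for answering is useful for only about $\sqrt N$ symbols.

The distortion measure cannot see the side information, so the decoder might answer a question other than the one it was shown. To prevent this, we regard the source symbols as points of a plane of order about $\sqrt N$. The side information is a line through the point, and its slope encodes the question. The reconstruction must name a line through the point and answer that line's question. A decoder that names a second line has identified the point. A decoder that often answers correctly on its own line has confined the point to a short list. Either costs about $\frac12\log N$ bits.
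\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:threshold}]
By \eqref{eq:sandwich}, the two cases of $\mathrm{Gap}(\alpha,\beta)$ imply $\Rcr(D)\leq\frac{1+\alpha}{2}\log|\cX|$ and $\Rcr(D)\geq\beta\log|\cX|$, respectively. This proves the first part.

For the second, choose a rational $a$ with $\max\{0,2\beta-1\}<a<\alpha$. To a source from Theorem~\ref{thm:wz} append an independent component $X'$, uniform on $N'=\lceil N^{a/(1-a)}\rceil$ symbols. Add its Hamming distortion to $d$ and set $D=0$. The new rate is $\Rwz(0)+\log N'$. Indeed, this value is attained by including $X'$ in $U$. Conversely, every feasible $U$ satisfies $U-X-Y$ and $H(X'|U,Y)=0$, so
\[
I(X,X';U|Y)=I(X;U|Y)+I(X';U|X,Y)\geq\Rwz(0)+\log N'.
\]
For large $N$, the new rate divided by $\log(NN')$ is at most $a+\epsilon$ in the first case and at least $\frac{1+a}{2}-\epsilon$ in the second. It remains to take $\epsilon$ small.
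\end{IEEEproof}

\begin{corollary}
For every $\epsilon>0$, an interval of length $\frac12\log|\cX|+\epsilon$ containing $\Rwz(D)$ can be found in polynomial time. Unless $\mathrm P=\mathrm{NP}$, this is impossible for length $(\frac12-\epsilon)\log|\cX|$, and no constant-factor approximation runs in polynomial time.
\end{corollary}

\begin{IEEEproof}
Together with $\Rwz\geq0$, \eqref{eq:sandwich} gives an interval of length $\min\{\Rcr,\log|\cX|-\Rcr\}$. The rest is Theorem~\ref{thm:wz} at $D=0$.
\end{IEEEproof}

\begin{remark}
The curve in Theorem~\ref{thm:wz} is best possible at every distortion. In the first case, \eqref{eq:sandwich} and convexity give $\Rcr(D)\leq\frac12(1-D)(1+\epsilon)\log N$. A curve higher than this by a constant multiple of $\log N$ could be ruled out in polynomial time.
\end{remark}

\subsection{Other Results}

In the model of \cite{KOS}, a cost-constrained action $A$ generates side information $S_e$ for the encoder and $S_d$ for the decoder through $P_{S_e,S_d|X,A}$. The least rate is
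\[
R_{\mathrm{ac}}(D,C)=\min\,[\,I(X;A)+I(U;X,S_e|A,S_d)\,].
\]
The minimum is over $P_{A|X}$, $P_{U|X,S_e,A}$, and reconstructions $g(U,S_d)$ with distortion at most $D$ and expected action cost at most $C$. Under common reconstruction the rate $R_{\mathrm{ac,cr}}(D,C)$ is the same expression with $U=\hat X$.

\begin{proposition}
Lemma~\ref{lem:sandwich} and Theorem~\ref{thm:threshold} hold for $R_{\mathrm{ac}}$ and $R_{\mathrm{ac,cr}}$, with $|\cX||\mathcal S_e|$ in place of $|\cX|$.
\end{proposition}

\begin{IEEEproof}
Put $V=(X,S_e)$. The objective of $R_{\mathrm{ac,cr}}$ equals
\[
H(X)+H(S_e,S_d|X,A)-H(S_d|A)-H(V|A,S_d,\hat X).
\]
This is convex in $P_{X,A,S_e,\hat X}$, which ranges over a polytope. Given optimal $(A,U,g)$, generate $\hat X$ from $(V,A)$ by the conditional law of $g(U,S_d)$. The two bounds in the proof of Lemma~\ref{lem:sandwich}, conditioned on $A$, give
\[
2R_{\mathrm{ac,cr}}\leq 2I(X;A)+H(V|A)+I(U;V|A,S_d)=R_{\mathrm{ac}}+H(X)+H(S_e|X,A).
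\]
The last two terms sum to at most $\log(|\cX||\mathcal S_e|)$. Hardness already holds when $A$ and $S_e$ are constant.
\end{IEEEproof}

\subsection{Example With Hamming Distortion}

The distortion measure in Theorem~\ref{thm:wz} is built for the reduction. A constant gap survives when the decoder simply has to guess $X$.

\begin{proposition}\label{prop:hamming}
There is $c>0$ such that, under Hamming distortion, it is NP-hard to distinguish $\Rwz(2/3)\leq1/3$ from $\Rwz(2/3)>1/3+c$.
\end{proposition}

\begin{IEEEproof}
For some $\delta>0$ it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a fraction $\delta$ of the edges monochromatic \cite{Petrank}. Fix $c$ with $60\sqrt c<\delta$.

The source symbols are pairs $(z,j)$, where $z$ is a vertex or an edge and $j\in\mathbb Z_3$. An edge $e=\{v,w\}$ has five triples of symbols: $\{v\}\times\mathbb Z_3$, $\{w\}\times\mathbb Z_3$, and $\{(v,j),(w,j),(e,j)\}$ for each $j$. Let $T$ be a uniform triple of a uniform edge, and let $X$ be uniform in $T$. The side information equals $T$ with probability $1/2$ and is otherwise erased. By taking disjoint copies of the graph we may assume that $P_X(x)\leq2^{-3/c}$ for all $x$. Every test channel $P_{U|X}$ has rate
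\begin{equation}\label{eq:hamrate}
I(X;U|Y)=\tfrac12I(X;U|T)+\tfrac12I(X;U)=I(X;U|T)+\tfrac12I(U;T).
\end{equation}

Suppose that $\chi$ is a proper coloring, and give each edge the color missing from its ends. For $X=(z,j)$, let $U\in\mathbb Z_3$ equal $j-\chi(z)$ with probability $2/3$ and each other value with probability $1/6$. On every triple, $j-\chi(z)$ takes all three values. Hence $U$ is independent of $T$, and the rate is $\log3-H(\frac23,\frac16,\frac16)=\frac13$. The distortion is at most $\frac12\cdot\frac13+\frac12=\frac23$.

Conversely, suppose that $(U,g)$ has distortion at most $2/3$ and rate at most $1/3+c$. Then $I(X;U)\leq2$. By \eqref{eq:dp}, the guess made after an erasure is correct with probability at most $c$. Hence $D'=\Pr(g(U,T)\neq X)\leq1/3+c$. We may assume that $g(u,t)\in t$. Let $Q(x|u,t)$ be $2/3$ at $x=g(u,t)$ and $1/6$ at the other two elements of $t$. Since $E[-\log Q(X|U,T)]=\log\frac32+2D'$,
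\[
\mathrm{KL}(P_{UTX}\|P_UP_TQ)=I(U;T)+[\,I(X;U|T)-1+2D'\,].
\]
The bracket is a conditional divergence and so is nonnegative. By \eqref{eq:hamrate} the total is at most $2(I(X;U|Y)-1+2D')\leq6c$. By Pinsker's inequality the two laws are within $3\sqrt c$ in $\ell_1$.

For $x\in t$ we have $P_{UTX}(u,t,x)=P_U(u)P_T(t)\lambda_u(x)$, where $\lambda_u(x)=P_{U|X}(u|x)/(3P_U(u))$. Let $\mathcal I_u=\{x:\lambda_u(x)>5/12\}$. If $|t\cap\mathcal I_u|\neq1$, then $|\lambda_u(x)-Q(x|u,t)|\geq1/4$ for some $x\in t$. Thus some $u$ has $\Pr(|T\cap\mathcal I_u|\neq1)\leq12\sqrt c$. Color each vertex $v$ by a $j$ with $(v,j)\in\mathcal I_u$, and arbitrarily if there is none. An edge is properly colored if all its five triples meet $\mathcal I_u$ exactly once. At most a fraction $60\sqrt c<\delta$ of the edges is therefore monochromatic.
\end{IEEEproof}

\section{Channel Coding With and Without Reversible Input}\label{sec:channel}

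We now turn to channels with state. The main result measures the gap against the input alphabet. A second result measures it against the largest alphabet, and an example treats binary inputs.

\subsection{Problem Formulation and Main Results}

A memoryless channel $P_{Y|X,S}$ has i.i.d.\ states with law $P_S$. If the encoder knows the states noncausally, the capacity is \cite{GP}
\begin{equation}\label{eq:gp}
\Cgp=\max_{P_{U|S},\,x(u,s)}[\,I(U;Y)-I(U;S)\,].
\end{equation}
The causal capacity $\Cc$ is the same maximum with $U$ independent of $S$ \cite{Shannon}, so $\Cc\leq\Cgp\leq\log|\cX|$. If the decoder must also recover the channel input, the noncausal capacity is \cite{SS,KOS}
\[
\Cri=\max_{P_{X|S}}[\,I(X;Y)-I(X;S)\,].
\]
The objective equals $H(Y)+H(S|X,Y)-H(Y|X,S)-H(S)$, which is concave in $P_{X|S}$. Thus $\Cri$ can be computed in polynomial time, as in Lemma~\ref{lem:sandwich}.

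\begin{theorem}\label{thm:gp}
Fix $k=2^r$ with $r\geq64$. For state-dependent channels with $k$ input symbols, it is NP-hard to distinguish the following cases:
\begin{enumerate}
\item $\Cc\geq\log k-8\log\log k$;
\item $\Cgp\leq9/\log k$.
\end{enumerate}
In particular, unless $\mathrm P=\mathrm{NP}$, neither $\Cc$ nor $\Cgp$ can be approximated in polynomial time within any constant factor or any constant number of bits.
\end{theorem}

\begin{IEEEproof}
We use channels with output $Y=(T,X+\Phi)$, where the shift $\Phi$ and the observation $T$ are correlated with the state. Such a channel defines a game. One player sees $S$ and chooses $X$, and the other sees $T$ and guesses $X+\Phi$. We show that $\Cgp$ is small whenever the players cannot do much better than chance. We then build the game from a 2-to-1 constraint system. A good labeling lets the receiver confine a transmitted symbol to a list of polylogarithmic size. Without a good labeling, the players have almost no advantage. The full proof is in Appendix~\ref{app:gp}.
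\end{IEEEproof}

\begin{remark}
The theorem applies to every quantity between $\Cc$ and $\Cgp$, such as the capacity with a finite lookahead of the state. It also applies to channels with action-dependent states \cite{Weissman}, since the action may be constant.
\end{remark}

\subsection{Other Results}

In Theorem~\ref{thm:gp} the state and output alphabets are much larger than $k$. An almost logarithmic gap remains when all alphabets are counted.

\begin{proposition}\label{prop:large}
Let $N=\max\{|\cX|,|\mathcal S|,|\cY|\}$. There is a constant $c$ with the following property. If $\Cc$ or $\Cgp$ can be approximated within $(\log N)/(\log\log N)^c$ bits in polynomial time, then every problem in NP can be solved in time $n^{(\log\log n)^{O(1)}}$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:large}.
\end{IEEEproof}

\subsection{Example With Binary Inputs}

Orient the edges of a graph arbitrarily. Let $T$ be a uniform edge and let $S$ be a uniform end of $T$. Put $\Phi=0$ if $S$ is the tail and $\Phi=1$ if it is the head. The input is one bit, and the output is $Y=(T,Z)$ with $Z=X\oplus\Phi$.

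A strategy $x(u,\cdot)$ is a cut of the graph. If it cuts $T$, then $(U,T)$ determines $Z$. If it does not, then $Z$ and $S$ determine each other given $(U,T)$. For $U$ independent of $S$, it follows that $I(U;Y)$ is at most the probability that $T$ is cut. Equality holds when a cut and its complement are used equally often. Hence $\Cc$ is exactly the largest fraction $\mu$ of edges in a cut.

Now erase the output with probability $1-\delta$, where $\delta\leq1/2$. The causal capacity becomes $\delta\mu$. Since $I(U;T)\leq I(U;S)$, the objective in \eqref{eq:gp} is at most
\[
\delta\,(1-H(Z|U,T))-(1-\delta)I(U;S).
\]
An optimal $U$ therefore has $I(U;S)\leq2\delta$. By the two cases above and Pinsker's inequality,
\[
1-H(Z|U,T)\leq\Pr(x(U,\cdot)\text{ cuts }T)+I(U;S|T)\leq\mu+\sqrt\delta+2\delta .
\]
Thus $\delta\mu\leq\Cgp\leq\delta(\mu+3\sqrt\delta)$. We have $\mu\geq1/2$, and approximating $\mu$ within a factor below $17/16$ is NP-hard \cite{Hastad}. Taking $\delta$ small, the same holds for both capacities of binary-input channels.

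\section{Discussion on Reconstruction Requirements and Converse Bounds}\label{sec:discussion}

\subsection{Reconstruction Requirements}

The reduction to Shannon strategies \cite{DYW} says that $\Rwz$ is a common reconstruction rate whose reconstruction symbols are the functions $\cY\to\hat{\cX}$. Likewise, $\Cgp$ is a reversible-input capacity whose inputs are the functions $\mathcal S\to\cX$. A reconstruction requirement restricts these convex programs to constant functions. Theorems~\ref{thm:wz} and~\ref{thm:gp} show that, unless $\mathrm P=\mathrm{NP}$, no efficiently constructed list of strategies comes close to the full set on every instance. For source coding, no such list improves the worst-case guarantee of the constant functions to first order in $\log|\cX|$. In this sense the formulas of \cite{Steinberg,SS} are simpler than the classical ones in an essential way.

\subsection{Converse Bounds}

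A good auxiliary variable is a short certificate of achievability. Our results rule out comparable certificates for converses. Suppose that every source had a proof of polynomial length, checkable in polynomial time, of a lower bound within $(\frac12-\epsilon)\log|\cX|$ of $\Rwz(D)$. Applied to the sources of Theorem~\ref{thm:wz}, such proofs would certify unsatisfiability, so $\mathrm{NP}=\mathrm{coNP}$. By Theorem~\ref{thm:gp}, the same follows from short proofs of upper bounds on $\Cc$ or $\Cgp$ that are tight within a constant factor. This covers, for example, dual feasible points of convex programs of polynomial size.

\section{Conclusion}\label{sec:conclusion}

We have determined how well the Wyner--Ziv function can be approximated in polynomial time, and shown that common reconstruction attains the optimum. For channels with state, even the distinction between nearly perfect and nearly useless is NP-hard. These are worst-case statements, and they leave room for efficient methods on structured families.

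We have not settled the boundary case $2\beta=1+\alpha$ of Theorem~\ref{thm:threshold}. For channels, the gap in terms of the largest alphabet is determined only up to powers of $\log\log N$, and under a stronger assumption than $\mathrm P\neq\mathrm{NP}$. The optimal gaps for Hamming distortion, squared error, and binary channel inputs also remain open.

\appendices

\section{Proof of Theorem~\ref{thm:wz}}\label{app:wz}

\subsection{Hard Query Systems}

A \emph{query system} consists of a set $\cX$ of $N$ items, a set $\cT$ of queries, a set $\cB$ of answers, a kernel $K(\tau|x)$, and a function $f:\cX\times\cT\to\cB$. A \emph{table} is a map $a:\cT\to\cB$. Its score on item $x$ is
\[
\score_a(x)=\sum_\tau K(\tau|x)\,1\{a(\tau)=f(x,\tau)\}.
\]

\begin{lemma}\label{lem:query}
Fix $\gamma\in(0,1)$. For query systems with $|\cT|\leq N^\gamma$, $|\cB|=O_\gamma(1)$, and $N$ above any prescribed constant, it is NP-hard to distinguish the following cases:
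\begin{enumerate}
\item there are a function $u$ on $\cX$ and tables $a_u$ such that $\score_{a_{u(x)}}(x)=1$ for all $x$, and $H(u(X))\leq\gamma\log N$ for uniform $X$;
\item every table has score above $\gamma$ on at most $N^{1/2+\gamma}$ items.
\end{enumerate}
\end{lemma}

We use two published results. Let $k=2^h-1\geq3$, and let $\mathcal H\subset\F_2^k$ be the Hadamard code, a linear code with $k+1$ words. Consider binary variables divided into $k$ disjoint classes and a list of $m$ constraints. Constraint $c$ specifies, for each $i\in[k]$, a variable $v_i(c)$ of class $i$ and a bit $b_i(c)$. An assignment $A$ satisfies $c$ if $(A(v_i(c))+b_i(c))_{i\in[k]}\in\mathcal H$.

\begin{fact}[Chan {\cite[Theorem~1.1]{Chan}}, $k$-partite form]\label{fact:chan}
For every such $k$ and every $\delta>0$, it is NP-hard to distinguish whether some assignment satisfies a fraction at least $1-\delta$ of the constraints, or every assignment satisfies at most $(k+1)2^{-k}+\delta$.
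\end{fact}

Repeating constraints removes any weights, with an arbitrarily small change in $\delta$, and makes $m$ as large as needed.

\begin{fact}[Alon {\cite[Theorem~1.3]{Alon}}]\label{fact:alon}
For fixed even $\Delta\geq4$ and all large $m$, one can construct in polynomial time a $\Delta$-regular graph on $m$ vertices whose nontrivial eigenvalues are at most $2\sqrt{\Delta-1}+1$ in absolute value.
\end{fact}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:query}]
\textit{Parameters}: Put $\theta=\gamma/4$. Choose $k=2^h-1$ so large that
\[
6/k\leq\theta,\qquad 2(2+\log(k+1))/k\leq\gamma,\qquad (k+2)2^{-k}\leq2^{-k/2}.
\]
Next choose integers $n_0$ and then $r$ such that
\begin{equation}\label{eq:param}
(1-\gamma/2)^{n_0}+\frac{4}{\gamma^2r}+\frac{n_0}{r}\leq\frac{\theta}{k}.
\end{equation}
Apply Fact~\ref{fact:chan} with $\delta=2^{-k}$. Put on the $m$ constraints the graph of Fact~\ref{fact:alon} with $\Delta=2^k$.

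\textit{Construction}: The items are the walks $x=(c_1,\ldots,c_t)$ in this graph, where $t=\lceil C\log m\rceil\geq2$. Thus $N=m2^{k(t-1)}$ is polynomial in $m$, and $tk\leq2\log N$. Choose the constant $C$ so large that, for all large $m$,
\begin{equation}\label{eq:advice}
\big(r(2tkm)^r\big)^{n_0}\leq N^\theta .
\end{equation}
In particular $m\leq N^\theta$.

Let $\Omega=[t]\times[k]$. For $\omega=(j,i)\in\Omega$ define the basic query $q_x(\omega)=(j,i,v_i(c_j))$ and its answer $f_x(\omega)=b_i(c_j)$. The set $\cT_0$ of basic queries has at most $tkm$ elements. Put $\cT=\cT_0^r$ and $\cB=\{0,1\}^r$, so that $|\cT|\leq N^\gamma$. Let $K(\cdot|x)$ be the law of $(q_x(W_1),\ldots,q_x(W_r))$, with the $W_l$ independent and uniform on $\Omega$. Every $\tau\in\cT$ displays $r$ elements $\omega_1,\ldots,\omega_r$ of $\Omega$. Set $f(x,\tau)=(f_x(\omega_1),\ldots,f_x(\omega_r))$.

\textit{First case}: Let $A$ satisfy a fraction at least $1-2^{-k}$ of the constraints. Put $z(c)=(A(v_i(c))+b_i(c))_i$ and $u(x)=(z(c_1),\ldots,z(c_t))$. Given $u(x)$, the correct answer to a basic query $(j,i,v)$ of $x$ is $A(v)+z_i(c_j)$. This defines the tables. For uniform $X$ each $c_j$ is uniform, so
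\[
H(u(X))\leq t\,(1+\log(k+1)+k2^{-k})\leq\gamma\log N .
\]

\textit{Second case, basic tables}: Now every assignment satisfies at most a fraction $2^{-k/2}$ of the constraints. Say that $a_0:\cT_0\to\{0,1\}$ \emph{fits} $x$ if $a_0(q_x(\omega))\neq f_x(\omega)$ for at most a fraction $\theta/k$ of the $\omega\in\Omega$. We claim that each $a_0$ fits at most $N^{1/2+3\theta}$ items.

Because the classes are disjoint, $A_j(v)=a_0(j,i,v)$ for $v$ in class $i$ defines an assignment for each $j$. If $a_0$ fits $x$, then for at least $(1-\theta)t$ indices $j$ all $k$ answers are correct. For these indices $A_j$ satisfies $c_j$, since $0\in\mathcal H$.

Let $\Pi_j$ be the coordinate projection onto the constraints satisfied by $A_j$, and let $M$ be the transition matrix of the graph. Each positive power of $M$ differs from the averaging matrix by at most $3\cdot2^{-k/2}$ in operator norm. Hence $\|\Pi_jM^l\Pi_{j'}\|\leq4\cdot2^{-k/2}<1$ for $l\geq1$. For a fixed $J\subset[t]$, the fraction of walks in which $A_j$ satisfies $c_j$ for all $j\in J$ is therefore at most $(4\cdot2^{-k/2})^{|J|-1}$. There are at most $2^t$ sets $J$. The logarithm of the number of fitted items is thus at most
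\[
\log N+3t-\frac k2\big((1-\theta)t-1\big)
=\frac12\log N+\frac12\log m+3t+\frac{\theta tk}{2}
\leq\Big(\frac12+3\theta\Big)\log N .
\]

\textit{Second case, general tables}: Fix $a:\cT\to\cB$. We derive from it a short list of basic tables, following the idea of \cite{IJKW}. A \emph{template} consists of a place $\iota\in[r]$, together with a basic query and a recorded bit in each other place. A sequence of $n_0$ templates defines a basic table as follows. Given $q\in\cT_0$, insert $q$ at the free place of each template in turn and apply $a$. At the first template for which $a$ reproduces all recorded bits, output its answer at the free place. If there is no such template, output $0$. By \eqref{eq:advice}, at most $N^\theta$ basic tables arise.

Let $\score_a(x)>\gamma$. We show that one of these tables fits $x$. Draw $n_0$ templates independently, each with a uniform place $\iota$ and with entries $(q_x(W_l),f_x(W_l))$ for independent uniform $W_l$. Draw $\omega$ uniformly as well. Let $e_l(\omega)$ be the probability that all $r$ answers of $a$ are correct given $W_l=\omega$, and let $e=\frac1r\sum_le_l$. Then $E[e]>\gamma$. The centered variables $e_l(W_l)$ are orthogonal projections of one indicator onto mutually orthogonal subspaces, so $\sum_l\operatorname{Var}(e_l)\leq1$. By convexity $\operatorname{Var}(e)\leq1/r$, and therefore $\Pr(e(\omega)<\gamma/2)\leq4/(\gamma^2r)$.

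When $e(\omega)\geq\gamma/2$, some template gives $r$ correct answers except with probability $(1-\gamma/2)^{n_0}$. A template passes the check with a wrong output only if $\iota$ is the unique wrong place. The completed tuple is independent of $\iota$, so this has probability at most $1/r$ per template. By \eqref{eq:param}, the expected fraction of errors is at most $\theta/k$. Some choice of templates thus gives a table that fits $x$.

Consequently at most $N^\theta N^{1/2+3\theta}=N^{1/2+\gamma}$ items have $\score_a(x)>\gamma$.
\end{IEEEproof}

\subsection{Construction of the Source and Achievability}

Apply Lemma~\ref{lem:query} with $\gamma=\epsilon/14$. Choose a prime $p$ with $\sqrt N\leq p\leq2\sqrt N$, and identify $\cX$ with any $N$ points of $\F_p^2$. Assign to each query its own set of
\[
\ell=\lfloor p/|\cT|\rfloor\geq\frac{p}{2|\cT|}\geq\tfrac12N^{1/2-\gamma}
\]
slopes in $\F_p$, with different queries receiving disjoint sets. Let $\cY$ be the set of lines whose slope is assigned, and let $\tau(y)$ be the query of line $y$. Then $|\cY|\leq p^2\leq4N$.

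The source $X$ is uniform on $\cX$. Given $X=x$, draw a query from $K(\cdot|x)$, draw one of its slopes uniformly, and let $Y$ be the line through $x$ with that slope. Thus
\begin{equation}\label{eq:pxy}
P_{Y|X}(y|x)=\frac{K(\tau(y)|x)}{\ell}\,1\{x\in y\}\leq\frac1\ell .
\end{equation}
Put $\hat{\cX}=\cY\times\cB$. The distortion $d(x,(y',b))$ is $0$ if $x\in y'$ and $b=f(x,\tau(y'))$, and is $1$ otherwise.

In the first case of Lemma~\ref{lem:query}, take $U=u(X)$ and $g(U,Y)=(Y,a_U(\tau(Y)))$. The distortion is zero, so $\Rwz(0)\leq H(U)\leq\epsilon\log N$.

\subsection{Converse}

Assume the second case of Lemma~\ref{lem:query}. The decoder's answer may depend on the whole line and not only on its query. We first show that this helps little.

\begin{lemma}\label{lem:heavy}
For every $\psi:\cY\to\cB$, the set
\[
\cG=\{x\in\cX:\ \Pr(\psi(Y)=f(x,\tau(Y))\mid X=x)>3\gamma\}
\]
has at most $8\gamma^{-2}N^{1/2+2\gamma}$ elements.
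\end{lemma}

\begin{IEEEproof}
For $\varphi:\F_p^2\to\mathbb R$, write $\varphi(y)=\sum_{x\in y}\varphi(x)$ and $\sigma(\varphi)=\sum_x\varphi(x)$. Each point lies on $p+1$ of the $p^2+p$ lines of the plane, and two distinct points share exactly one line. Expanding the square gives the standard incidence estimate (see, e.g., \cite{Vinh})
\begin{equation}\label{eq:incidence}
\sum_{\text{lines }y}\Big(\varphi(y)-\frac{\sigma(\varphi)}p\Big)^2
=p\sum_x\varphi(x)^2-\frac{\sigma(\varphi)^2}{p}\leq p\sum_x\varphi(x)^2 .
\end{equation}
For each query $\tau$ and answer $b$, let
\[
\mathcal L_{\tau,b}=\{y\in\cY:\tau(y)=\tau,\ \psi(y)=b\}.
\]
Let $\varphi_{\tau,b}(x)=K(\tau|x)1\{f(x,\tau)=b\}$ on $\cG$, and let it vanish elsewhere. By \eqref{eq:pxy},
\begin{equation}\label{eq:sumscore}
3\gamma|\cG|\leq\frac1\ell\sum_{\tau,b}\ \sum_{y\in\mathcal L_{\tau,b}}\varphi_{\tau,b}(y).
\end{equation}

Replace $\varphi_{\tau,b}(y)$ by $\sigma(\varphi_{\tau,b})/p$. Each query has $\ell p$ lines, so there is a random table $a$ with $\Pr(a(\tau)=b)=|\mathcal L_{\tau,b}|/(\ell p)$. After the replacement, the right side of \eqref{eq:sumscore} equals
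\[
E\sum_{x\in\cG}\score_a(x)\leq\gamma|\cG|+N^{1/2+\gamma}.
\]
By Cauchy--Schwarz and \eqref{eq:incidence}, the replacement changes that side by at most
\[
\frac1\ell\Big(\sum_{\tau,b}|\mathcal L_{\tau,b}|\Big)^{1/2}
\Big(p\sum_{\tau,b,x}\varphi_{\tau,b}(x)^2\Big)^{1/2}
\leq\frac p\ell\sqrt{p|\cG|}\leq2N^\gamma\sqrt{p|\cG|}.
\]
Hence $\gamma|\cG|\leq N^{1/2+\gamma}$ or $\gamma|\cG|\leq2N^\gamma\sqrt{p|\cG|}$. Either inequality gives the claim, since $p\leq2\sqrt N$.
\end{IEEEproof}

Now let $U-X-Y$ and $g$ achieve distortion at most $D$. Write $g(u,y)=(y'_u(y),\psi_u(y))$, and let $\cG_u$ be the set given by Lemma~\ref{lem:heavy} for $\psi_u$. Put $L=16\gamma^{-3}N^{3\gamma}$. Form a list $\Lambda(u,y)$ from
\begin{itemize}
\item the points of $\cG_u\cap y$, provided there are at most $L+1$ of them;
\item the intersection of $y$ with $y'_u(y)$, provided these lines differ.
\end{itemize}
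The list has at most $L+2\leq2L$ points.

Condition on $(U,X)=(u,x)$. By the Markov chain, $Y$ has the law \eqref{eq:pxy}. Consider the event that the distortion is zero but $x\notin\Lambda(u,Y)$. It forces $y'_u(Y)=Y$, and hence $\psi_u(Y)=f(x,\tau(Y))$. If $x\notin\cG_u$, its probability is at most $3\gamma$. If $x\in\cG_u$, it requires more than $L$ other points of $\cG_u$ to lie on $Y$. Each other point lies on $Y$ with probability at most $1/\ell$. By Markov's inequality the probability is then at most $|\cG_u|/(\ell L)\leq\gamma$. Therefore
\[
\Pr(X\in\Lambda(U,Y))\geq1-D-3\gamma .
\]
Under the law $P_{XY}P_{U|Y}$, the same event has probability at most
\[
|\cY|\cdot2L\cdot\frac1{N\ell}\leq256\,\gamma^{-3}N^{4\gamma-1/2}\leq N^{5\gamma-1/2}
\]
for large $N$. The divergence of $P_{UXY}$ from this law is $I(X;U|Y)$. By \eqref{eq:dp},
\[
I(X;U|Y)\geq(1-D-3\gamma)\big(\tfrac12-5\gamma\big)\log N-1\geq\tfrac12(1-D-14\gamma)\log N
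\]
for large $N$, uniformly in $D\in[0,1]$. This proves Theorem~\ref{thm:wz}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gp}}\label{app:gp}

\subsection{A Capacity Bound for Shift Channels}

Let $G$ be an abelian group of order $k$, and let $(S,T,\Phi)$ be jointly distributed with $\Phi\in G$. The associated \emph{shift channel} has state $S$, input $X\in G$, and output $Y=(T,X+\Phi)$. The pair $(T,\Phi)$ is drawn from its conditional law given $S$, independently of the input. The \emph{value} of the channel is
\[
\omega=\max_{a,b}\Pr\big(a(S)+\Phi=b(T)\big)\geq1/k .
\]

\begin{lemma}\label{lem:shift}
For every shift channel and every $\lambda\geq1$,
\[
\Cgp\leq2\log(1+1/\lambda)+\log\big(1+\lambda(k\omega-1)\big).
\]
\end{lemma}

\begin{IEEEproof}
Fix $P_{U|S}$ and $x(u,s)$, and put $Z=x(U,S)+\Phi$. Since $U-S-(T,\Phi)$,
\begin{equation}\label{eq:shift1}
I(U;Y)-I(U;S)=I(U;Z|T)-I(U;S|T)\leq\log k-H(Z|U,T)-I(U;S|T).
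\end{equation}
Let $\kappa(u,s,t)=\min\{\lambda P(u|s),P(u|t)\}$ and
\[
\mu(u,t,z)=\sum_{s,\phi:\ x(u,s)+\phi=z}P(s,t,\phi)\,\kappa(u,s,t).
\]
Let $b_u(t)$ maximize $\mu(u,t,\cdot)$, and put $\Gamma=\sum_{u,t}\mu(u,t,b_u(t))$.

The ratio $L=P(U|S)/P(U|T)$ satisfies $E[\log L]=I(U;S|T)$ and $E[1/L]\leq1$. The log-sum inequality and Jensen's inequality give
\[
E\log\frac{P(U,T,Z)}{\mu(U,T,Z)}\leq E\log\frac{P(U|S)}{\kappa(U,S,T)}
\leq E\log\Big(L+\frac1\lambda\Big)\leq I(U;S|T)+\log\Big(1+\frac1\lambda\Big).
\]
Jensen's inequality also gives $E\log[\mu(U,T,Z)/P(U,T)]\leq\log\Gamma$. The two left sides sum to $-H(Z|U,T)$. Substituting in \eqref{eq:shift1},
\begin{equation}\label{eq:shift2}
I(U;Y)-I(U;S)\leq\log(1+1/\lambda)+\log(k\Gamma).
\end{equation}

We bound $\Gamma$ by correlated sampling. Two players share an i.i.d.\ sequence $(U_i,V_i,R_i)$, uniform on $\mathcal U\times[0,\lambda]\times G$. The first sees $s$, finds the least $i$ with $V_i<\lambda P(U_i|s)$, and answers $x(U_i,s)+R_i$. The second sees $t$, finds the least $j$ with $V_j<P(U_j|t)$, and answers $b_{U_j}(t)+R_j$. By considering the first index that either player accepts,
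\[
\Pr(i=j,\ U_i=u\mid s,t,\phi)=\frac{\kappa(u,s,t)}{\lambda+1-\sum_{u'}\kappa(u',s,t)} .
\]
Since $\sum_{u'}\kappa(u',s,t)\leq1$, the denominator lies in $[\lambda,\lambda+1]$ and $\Pr(i=j)\leq1/\lambda$. When $i\neq j$, the shifts $R_i$ and $R_j$ are independent and the players win with probability $1/k$. Shared randomness cannot raise the winning probability above $\omega$, so
\[
\omega\geq\frac{\Gamma}{\lambda+1}+\Big(1-\frac1\lambda\Big)\frac1k .
\]
Equivalently, $k\Gamma\leq(1+1/\lambda)(1+\lambda(k\omega-1))$. Combining this with \eqref{eq:shift2} completes the proof.
\end{IEEEproof}

\subsection{Construction of the Channel}

A \emph{2-to-1 game} is an explicitly listed distribution on constraints $(v,w,\pi)$. Here $v$ and $w$ belong to disjoint vertex sets, and $\pi:[2n]\to[n]$ is two-to-one. A labeling $A$ satisfies the constraint if $\pi(A(v))=A(w)$.

\begin{fact}[2-to-1 games theorem with imperfect completeness \cite{DKKMS,KMS}]\label{fact:2to1}
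For every $\delta>0$ there is $n$ such that it is NP-hard to distinguish whether some labeling satisfies a random constraint with probability at least $1-\delta$, or every labeling does so with probability at most $\delta$.
\end{fact}

Take $G=\F_2^r$. For $F:G^m\to[0,1]$, let $\Inf_i^{\leq d}(F)$ be the sum of the squared Fourier coefficients over the characters that are nontrivial in coordinate $i$ and in at most $d$ coordinates altogether. By Parseval's identity, $\sum_i\Inf_i^{\leq d}(F)\leq d$.

\begin{fact}[Dinur, Mossel, and Regev {\cite[Theorem~3.1]{DMR}}]\label{fact:dmr}
Fix a law $\nu$ on $G$ under which every nontrivial character has mean at most $\rho<1$ in absolute value. For every $\eta>0$ there are $\delta_1>0$ and $d$ such that the following holds for all $m$. Let $F,F':G^m\to[0,1]$ satisfy $\min\{\Inf_i^{\leq d}(F),\Inf_i^{\leq d}(F')\}<\delta_1$ for all $i$. Then, for uniform $\zeta$ and independent $\xi\sim\nu^{\otimes m}$,
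\[
E[F(\zeta)F'(\zeta+\xi)]\leq\big(E[F]\,E[F']\big)^{1/(1+\rho)}+\eta .
\]
\end{fact}

The cited theorem, which builds on the invariance principle of \cite{MOO}, has as its main term the probability of a quadrant under two correlated Gaussians. We have bounded that term by Gaussian hypercontractivity.

Put $\rho=r^{-3}$. There is a law $\nu$ as in Fact~\ref{fact:dmr} that is uniform on a multiset of $4r^7$ elements, that is, a small-bias set in the sense of \cite{NN}. Indeed, by Hoeffding's inequality a random multiset fails with probability at most $2^{r+1}e^{-2r}<1$. Obtain $\delta_1$ and $d$ from Fact~\ref{fact:dmr} with $\eta=(kr)^{-2}$. Then apply Fact~\ref{fact:2to1} with
\[
\delta=\min\Big\{\frac1r,\ \frac1{kr^2}\Big(\frac{\delta_1}{kd}\Big)^2\Big\}.
\]
For each constraint fix a permutation $\sigma$ of $[2n]$ with $\lceil\sigma(i)/2\rceil=\pi(i)$ for all $i$.

Draw independently a constraint $(v,w,\pi)$, a uniform $z\in G^{2n}$, a uniform $\Phi\in G$, and $\xi\sim\nu^{\otimes2n}$. Define
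\[
z'_{\sigma(i)}=z_i+\Phi+\xi_i,\qquad S=(v,z),\qquad T=(w,z').
\]
This is the long code test of \cite{KKMO} with its noise replaced by $\nu$. It specifies a shift channel with $k$ inputs. The channel has polynomial size because $k$ and $n$ are constants.

\subsection{Achievability}

Let $A$ satisfy the constraint with probability at least $1-\delta$. Take $U$ uniform on $G$ and independent of $S$, and send $X=U+z_{A(v)}$. Since $G$ has characteristic two,
\[
U=(X+\Phi)+z'_{\sigma(A(v))}+\xi_{A(v)} .
\]
If the constraint is satisfied, then $\sigma(A(v))\in\{2A(w)-1,2A(w)\}$. In that case $U$ lies in a list of at most $8r^7$ elements determined by $Y$. Hence
\[
H(U|Y)\leq1+\delta r+\log(8r^7)\leq5+7\log r\leq8\log r ,
\]
and $\Cc\geq I(U;Y)\geq r-8\log r$.

\subsection{Converse}

Suppose that every labeling satisfies the constraint with probability at most $\delta$. Let $a,b$ attain $\omega$, and write $\boldsymbol\Phi=(\Phi,\ldots,\Phi)$. For $c\in G$ define
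\[
F_{v,c}(\zeta)=\Pr{}_{\!\Phi}\big(a(v,\zeta+\boldsymbol\Phi)+\Phi=c\big),\qquad
F'_{w,c}(\zeta)=1\{b(w,\zeta)=c\}.
\]
Under the uniform law on $G^{2n}$ we have $E[F_{v,c}]=1/k$ and $\sum_cE[F'_{w,c}]=1$. The vector $\zeta=z+\boldsymbol\Phi$ is uniform and independent of $\Phi$, and $z'_{\sigma(i)}=\zeta_i+\xi_i$. Given the constraint, the winning probability is therefore $\sum_cE[F_{v,c}(\zeta)F'_{w,c}(z')]$.

Call a constraint \emph{influential} if for some $c$ and $i$ both $\Inf_i^{\leq d}(F_{v,c})$ and $\Inf_{\sigma(i)}^{\leq d}(F'_{w,c})$ are at least $\delta_1$. At each vertex, at most $kd/\delta_1$ coordinates have influence at least $\delta_1$ for some $c$. Choose one of them uniformly at each vertex, independently, making an arbitrary choice if there is none. Label $v$ by its choice $i$, and label $w$ by $\lceil j/2\rceil$ if its choice is $j$. An influential constraint is then satisfied with probability at least $(\delta_1/(kd))^2$. By the choice of $\delta$, the influential constraints have total probability at most $1/(kr^2)$.

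For any other constraint, Fact~\ref{fact:dmr} and concavity bound the winning probability by
\[
\sum_c\big(E[F'_{w,c}]/k\big)^{1/(1+\rho)}+k\eta\leq k^{1-2/(1+\rho)}+k\eta\leq\frac{k^{2\rho}+r^{-2}}{k}.
\]
Since $k^{2\rho}=2^{2/r^2}\leq1+2/r^2$, we obtain $k\omega-1\leq4/r^2$. Lemma~\ref{lem:shift} with $\lambda=r$ gives $\Cgp\leq(6/r)\log e\leq9/r$. This proves Theorem~\ref{thm:gp}. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:large}}\label{app:large}

\begin{fact}[Dinur, Harsha, and Kindler \cite{DHK}]
Every language in NP has a polynomial-time verifier that, on inputs of length $n$, uses $O(\log n)$ random bits and reads $q=(\log\log n)^{O(1)}$ positions, chosen nonadaptively, of a proof over an alphabet $\Sigma$ with $|\Sigma|\leq n$. An input in the language has a proof that is always accepted. For any other input, every proof is accepted with probability at most $\delta=n^{-\Omega(1)}$.
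\end{fact}

Regard $\Sigma$ as a cyclic group. The state $S$ is the verifier's random string, padded so that $|\mathcal S|\geq n$. Let $v_1(s),\ldots,v_q(s)$ be the positions read. We may take them to be distinct, replacing repeated positions by dummy ones. Let $v_0$ be a constant.

The channel input is $x=(x_0,\ldots,x_q)\in\Sigma^{q+1}$. It is \emph{admissible} for $s$ if the verifier accepts the symbols $(x_1-x_0,\ldots,x_q-x_0)$. If some state has no admissible input, the instance is not in the language and no channel is needed. Otherwise the channel first replaces an inadmissible input by a fixed admissible one. It then outputs $Y=(J,v_J(s),x_J)$, with $J$ uniform on $\{0,\ldots,q\}$.

If a proof $\Pi$ is always accepted, take $U$ uniform on $\Sigma$ and independent of $S$. Send $x_0=U$ and $x_j=U+\Pi(v_j(s))$. The output determines $U$, so $\Cc\geq\log|\Sigma|$.

Now suppose that every proof is accepted with probability at most $\delta$. Fix $P_{U|S}$ and an input function $x(u,s)$, which we may assume admissible. Put $V_j=v_j(S)$. Since $I(U;V_0)=0$ and $I(U;V_j)\leq I(U;S)$,
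\[
I(U;Y)-I(U;S)=\frac1{q+1}\sum_{j=0}^q\big[I(U;V_j,X_j)-I(U;S)\big]\leq\log|\Sigma|-\frac{\Delta}{q+1},
\]
where $\Delta=I(U;S)+\sum_{j=0}^qH(X_j|U,V_j)$.

Construct a random proof as follows. Draw $u\sim P_U$ and $\xi_0\sim P_{X_0|U=u}$. Independently for each position $v$, draw $j$ uniformly from $[q]$, draw $\xi\sim P_{X_j|U=u,V_j=v}$, and write $\xi-\xi_0$ at $v$. Undefined conditional laws may be chosen arbitrarily. The verifier accepts on $s$ if $\xi_0=x_0(u,s)$ and each $v_j(s)$ drew the index $j$ and the symbol $x_j(u,s)$. By Jensen's inequality,
\[
\delta\geq q^{-q}\,E\bigg[\frac{P(U)P(S)}{P(U,S)}\prod_{j=0}^qP(X_j|U,V_j)\bigg]\geq q^{-q}\,2^{-\Delta}.
\]
Therefore
\[
\Cgp\leq\log|\Sigma|-\frac{\log(1/\delta)-q\log q}{q+1}.
\]
The two cases differ by at least $(\log n)/(\log\log n)^{O(1)}$ bits. The channel is constructed in time $n^{O(q)}$, and $n\leq N\leq n^{O(q)}$. For a large enough constant $c$ and all large $n$, an approximation within $(\log N)/(\log\log N)^c$ thus decides the language in time $n^{O(q)}$. \hfill$\blacksquare$

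\end{document}
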